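\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{\Large A Short Proof of Well-Posedness for Reflected Stefan Problems\\ with Space-Time White Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Hambly and Kalsi that the one-dimensional reflected stochastic Stefan problem has a unique maximal solution. The difficulty is to show that neither the noise nor the reflection destroys the derivative at the interface. For the noise, and also for the drift and transport terms, we use a single smoothing inequality, which follows in a few lines from the usual Gaussian bounds. For the reflection, we use the fact that a penalised solution solves a nearby obstacle problem exactly. We need no estimates on increments of the heat kernel, and no prior existence or regularity theory for obstacle problems. The same proof allows the volatility to decay like $x^\gamma$ at the interface for any $\gamma>1/2$, where the original theorem asks for linear decay.
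\end{abstract}

\section{Introduction}

In a Stefan problem, two diffusing phases meet at an interface whose speed is set by their gradients there. Hambly and Kalsi \cite{HK} studied a version in which the phases are forced by space-time white noise and kept non-negative by reflection. Let $p(t)$ be the interface, and let $u^1,u^2$ be the profiles on the unit intervals to its left and right. In terms of $v^1(t,x)=u^1(t,p(t)-x)$, $v^2(t,x)=u^2(t,p(t)+x)$ and $v=(v^1,v^2)$, the problem reads
\begin{equation}\label{system}
\begin{split}
\frac{\partial v^i}{\partial t}&=\Delta v^i+(-1)^i h(v(t))\frac{\partial v^i}{\partial x}+f_i(x,t,v^i(t))+\sigma_i(x,t,v^i(t))\dot W^i+\eta^i,\qquad i=1,2,\\
p'(t)&=h(v(t)),
\end{split}
\end{equation}
with Dirichlet conditions at $x=0,1$. The measure $\eta^i\ge0$ acts only where $v^i=0$. The functional $h$ may depend on the derivatives of the profiles at $x=0$. White noise rules out differentiability in the interior, so the volatility is made to vanish at $0$, and one works in a space $\HH$ of functions for which $u(x)/x$ is continuous up to $x=0$.

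Stefan problems with spatially coloured noise were solved in \cite{KZS,KM}. Zheng and Sowers \cite{ZS} treated white noise without reflection, for a volatility of order $x^\gamma$ with $\gamma>3/2$, by studying the ratio $u(x)/x$. Reflected SPDEs go back to \cite{NP,DMP}. Xu and Zhang \cite{XZ} solved them by an iteration which alternates between a linear SPDE and a deterministic obstacle problem. Hambly and Kalsi ran this iteration in $\HH$, and proved that \eqref{system} has a unique maximal solution when the volatility is $O(x)$. The later papers \cite{AFK,ADKT} rely on their estimates, and we know of no other proof of their theorem.

In this paper we keep the space and the iteration of \cite{HK}, and replace the arguments for the two steps which carry the difficulty.

The first step is the linear equation. With $G$ the Dirichlet heat kernel, the proof in \cite{HK} uses five estimates on $G/x$, $yG/x$ and $y\,\partial_yG/x$. Two of these concern increments, and they occupy most of an appendix. The three forcing terms are then treated separately, the noise by the Garsia--Rodemich--Rumsey lemma. We use one inequality, Proposition \ref{smooth}, whose proof is to estimate a function where $x\ge\sqrt t$ and its derivative where $x\le\sqrt t$. The factorisation formula of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ} gives the noise term the same form as the other two. H\"older's inequality then yields the bound and the continuity in $\HH$ for all three together.

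The second step is the obstacle problem. In \cite{HK} the solution is taken from \cite{NP}, and its derivative at $0$ comes from a regularity theorem for smooth obstacles. We show directly that the penalised solutions are Cauchy in $C([0,T];\HH)$, which gives existence and regularity at once. The barrier $\delta x$ in our comparison argument is that of \cite{HK}. The resolvent form of the penalised equation comes from optimal stopping of Feller processes; see \cite{SZ,PS}. Viewing a penalised solution as an exact solution for a lowered obstacle is a device from reflected backward SDEs; see for instance \cite{LX}.

At no extra cost, the proof covers volatilities of order $x^\gamma$ for every $\gamma>1/2$. To our knowledge the range $1/2<\gamma<1$ is new for this problem. We do not revisit the supplementary results of \cite{HK} on the speed of the interface at blow-up.

The paper is arranged as follows. Section 2 defines solutions and states the theorem. Section 3 solves the obstacle problem in $\HH$, and Section 4 treats the linear equation. Section 5 combines the two.

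\section{Solutions and the Main Theorem}

\begin{defn}
Let $\HH$ be the space of $u\in C([0,1])$ such that $u(0)=u(1)=0$ and $u'(0)$ exists, with norm
\[
\|u\|:=\sup_{0<x\le1}|u(x)|/x .
\]
\end{defn}

Division by $x$ identifies $\HH$, with its norm and order, with $\{g\in C([0,1]):g(1)=0\}$. So $\HH$ is a separable Banach lattice, and point evaluations generate its Borel $\sigma$-field. We also write $\|\cdot\|$ for the maximum norm on $\HH^2$. For a path $u$ we put $\|u\|_t:=\sup_{s\le t}\|u(s)\|$. The inner product of $L^2(0,1)$ is $\langle\cdot,\cdot\rangle$. A \emph{test function} is a $\varphi\in C^{1,2}([0,\infty)\times[0,1])$ which vanishes at $x=0,1$. When $\rho=\infty$, we read $[0,\rho]$ as $[0,\infty)$.

Fix a complete filtered probability space $(\Omega,\FF,\FF_t,\mathbb P)$ with a space-time white noise $W$ on $[0,\infty)\times\R$ which is an $\FF_t$-martingale measure. Let $W^1=W$, and let $W^2$ be its image under $x\mapsto-x$.

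The coefficients $f_i,\sigma_i:[0,1]\times[0,\infty)\times\HH\to\R$ and $h:\HH^2\to\R$ are measurable. We fix $\gamma\in(1/2,1]$ and assume that for all $T,M>0$ there is a constant $C$ such that
\begin{equation}\label{hyp}
\begin{aligned}
|f_i(x,t,0)|&\le C, & |f_i(x,t,u)-f_i(x,t,\tilde u)|&\le C\|u-\tilde u\|,\\
|\sigma_i(x,t,0)|&\le Cx^\gamma, \qquad& |\sigma_i(x,t,u)-\sigma_i(x,t,\tilde u)|&\le Cx^\gamma\|u-\tilde u\|,\\
&& |h(v)-h(\tilde v)|&\le C\|v-\tilde v\|,
\end{aligned}
\end{equation}
for $t\le T$, $x\in[0,1]$, and all $u,\tilde u\in\HH$ and $v,\tilde v\in\HH^2$ of norm at most $M$. For $\gamma=1$ these are the hypotheses of \cite{HK}. The initial data are $p_0\in\R$ and $v_0\in\HH^2$, with $v_0^1,v_0^2\ge0$.

\begin{defn}\label{solution}
A local solution of \eqref{system} is a triple $(v,\eta,\tau)$, where $\tau>0$ is a stopping time, such that the following hold for $i=1,2$.
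\begin{enumerate}[(i)]
\item Each $v^i(t,x)$ is $\FF_t$-measurable. Almost surely, $v\in C([0,\tau);\HH^2)$, $v(0)=v_0$, $v^i\ge0$, and $v^i(t,\cdot)=\infty$ for $t\ge\tau$.
\item $\eta^i$ is a random measure on $[0,\infty)\times(0,1)$ with $\int v^i\dd\eta^i=0$ almost surely. It is adapted: $\int_0^t\int_0^1\psi\dd\eta^i$ is $\FF_t$-measurable for every Borel $\psi\ge0$.
\item There are stopping times $\rho_n\uparrow\tau$, with $\rho_n<\tau$ on $\{\tau<\infty\}$, such that for each test function $\varphi$, almost surely for all $t\in[0,\rho_n]$,
\begin{equation}\label{weak}
\begin{split}
\langle v^i(t),\varphi(t)\rangle={}&\langle v_0^i,\varphi(0)\rangle+\int_0^t\Big[\langle v^i,(\partial_s+\Delta)\varphi\rangle+\langle f_i,\varphi\rangle-(-1)^ih(v)\langle v^i,\partial_x\varphi\rangle\Big]\dd s\\
&+\int_0^t\!\!\int_0^1\sigma_i\,\varphi\dd W^i+\int_0^t\!\!\int_0^1\varphi\dd\eta^i .
\end{split}
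\end{equation}
Here $f_i$ and $\sigma_i$ are evaluated at $(x,s,v^i(s))$.
\end{enumerate}
A local solution is maximal if no solution exists on a larger stochastic interval.
\end{defn}

\begin{rem}\label{frame}
This is the notion in Definitions 2.4 and 2.10 of \cite{HK} (arXiv numbering). There \eqref{weak} is written at the times $t\wedge\rho_n$, and the condition $\rho_n<\tau$ is implicit, since the left side must be finite. A solution in the fixed frame is by definition obtained from $(v,\eta,\tau)$ by setting $p(t)=p_0+\int_0^th(v(s))\dd s$ and undoing the change of variables. So it suffices to study $(v,\eta,\tau)$. Note also that $v$ determines $\eta$: before $\tau$ by \eqref{weak}, while from $\tau$ onwards $\eta$ vanishes by (ii).
\end{rem}

The case $\gamma=1$ of the following result contains the main theorem of \cite{HK}, Theorem 2.11 there.

\begin{thm}\label{main}
Under \eqref{hyp}, problem \eqref{system} has exactly one maximal solution $(v,\eta,\tau)$. Every local solution $(\tilde v,\tilde\eta,\tilde\tau)$ almost surely satisfies $\tilde\tau\le\tau$ and agrees with $(v,\eta)$ on $[0,\tilde\tau)$. On $\{\tau<\infty\}$ we have $\|v\|_t\to\infty$ as $t\uparrow\tau$.
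\end{thm}

\section{The Obstacle Problem in $\HH$}

Write $L=\partial_t-\Delta$, and let $S_t$ be the Dirichlet heat semigroup on $[0,1]$. The function $x$ is non-negative and harmonic, so $S_tx\le x$ by the maximum principle. Hence $S_t$ is a positive contraction on $\HH$. It is also strongly continuous. Indeed, the smooth functions $u$ which are linear near $0$ and zero near $1$ are dense in $\HH$, and for these
\[
\|S_tu-u\|=\Big\|\int_0^tS_su''\dd s\Big\|\le t\|u''\|.
\]

\begin{defn}
Let $\zeta\in C([0,T];\HH)$ with $\zeta(0)\le0$. A function $w\in C([0,T];\HH)$ solves the obstacle problem for $\zeta$ if $w(0)=0$, $w\ge\zeta$, and the distribution $Lw$ on $(0,T)\times(0,1)$ is a non-negative measure which vanishes on the open set $\{w>\zeta\}$.
\end{defn}

\begin{thm}\label{obstacle}
For each such $\zeta$ the obstacle problem has a unique solution. The solutions $w_1,w_2$ for two obstacles $\zeta_1,\zeta_2$ satisfy
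\begin{equation}\label{contraction}
\|w_1-w_2\|_T\le\|\zeta_1-\zeta_2\|_T .
\end{equation}
\end{thm}

\begin{proof}
We first prove \eqref{contraction}, which implies uniqueness. Put $\delta=\|\zeta_1-\zeta_2\|_T$ and $k=w_1-w_2-\delta x$. By symmetry it suffices to show that $k\le0$. This holds at $t=0$ and at $x=0,1$. On $\{k>0\}$ we have $w_1>\zeta_2+\delta x\ge\zeta_1$, so $Lk=-Lw_2\le0$ there. The maximum principle now gives $k\le0$.

Since $k$ is only continuous, we justify that last step. Given $\varepsilon>0$, take $r$ so small that $k$ varies by less than $\varepsilon$ over distances up to $2r$. Let $k_r$ be a mollification of $k$ at radius less than $r$, considered on $Q=[r,T-r]\times[r,1-r]$. Then $k_r\le\varepsilon$ on the bottom and sides of $Q$, and $Lk_r\le0$ wherever $k_r>\varepsilon$. If the maximum of $k_r-\varepsilon t$ on $Q$ exceeded $\varepsilon$, it would be attained off the bottom and sides, at a point where $k_r>\varepsilon$ and $Lk_r\ge\varepsilon$. This is impossible, so $k_r\le\varepsilon(1+T)$. Let $r\to0$ and then $\varepsilon\to0$.

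For existence, define a positive operator on $C([0,T];\HH)$, of norm at most $1-e^{-nT}$, by
\[
R_n\phi(t):=\int_0^tne^{-ns}S_s\phi(t-s)\dd s .
\]
By Duhamel's formula, $LR_n\phi=n(\phi-R_n\phi)$. If $\phi(0)=0$, then $\|R_n\phi-\phi\|_T\to0$. To see this, extend $\phi$ by zero to negative times. It is uniformly continuous with compact range, so $S_s\phi(t-s)\to\phi(t)$ uniformly in $t$ as $s\to0$, while the probability measure $ne^{-ns}\dd s$ concentrates at $0$.

The map $w\mapsto R_n(w\vee\zeta)$ is a strict contraction of the cone $\{w\ge0\}$. Its fixed point $w_n$ satisfies
\[
w_n(0)=0,\qquad Lw_n=n(\zeta-w_n)^+,\qquad w_n\ge R_n(\zeta^+).
\]
The first two properties show that $w_n$ \emph{solves the obstacle problem for} $\zeta_n:=\zeta\wedge w_n$, because $\{w_n>\zeta_n\}=\{w_n>\zeta\}$. Since $\zeta^+(0)=0$, the third gives
\[
\|\zeta-\zeta_n\|_T=\|(\zeta-w_n)^+\|_T\le\|\zeta^+-R_n(\zeta^+)\|_T\longrightarrow0 .
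\]
By \eqref{contraction}, $(w_n)$ is therefore Cauchy in $C([0,T];\HH)$. Its limit $w$ satisfies $w(0)=0$ and $w\ge\zeta$. The distribution $Lw=\lim Lw_n$ is non-negative, and so is a measure. It vanishes on $\{w>\zeta\}$, since each compact subset of this set lies in $\{w_n>\zeta\}$ for large $n$.
\end{proof}

The test functions in \eqref{weak} need not vanish near the boundary, so we record the corresponding identity for $w$.

\begin{prop}\label{cutoff}
Let $w$ solve an obstacle problem and let $\eta=Lw$. For every test function $\varphi$ and $0<t\le T$,
\begin{equation}\label{weakw}
\int_0^t\!\!\int_0^1\varphi\dd\eta=\langle w(t),\varphi(t)\rangle-\int_0^t\langle w,(\partial_s+\Delta)\varphi\rangle\dd s .
\end{equation}
Moreover, $\eta$ gives no mass to any line $\{t\}\times(0,1)$.
\end{prop}

\begin{proof}
Take $\chi_\varepsilon\in C_c^\infty(0,1)$ with values in $[0,1]$, equal to $1$ on $[\varepsilon,1-\varepsilon]$, and with $\chi_\varepsilon'=O(\varepsilon^{-1})$ and $\chi_\varepsilon''=O(\varepsilon^{-2})$. Test $\eta=Lw$ against $\chi_\varepsilon(s/t)\chi_\varepsilon(x)\varphi(s,x)$. The terms in which $\chi_\varepsilon(x)$ is differentiated live within $\varepsilon$ of $x=0,1$. There $\varphi=O(\varepsilon)$ and $w=o(1)$, so their integrals tend to zero. The remaining terms tend to the right side of \eqref{weakw}.

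Taking $\varphi=x(1-x)$, Fatou's lemma shows that $x(1-x)$ is $\eta$-integrable. Every test function is $O(x(1-x))$, so dominated convergence gives \eqref{weakw} with the integral taken over $(0,t)\times(0,1)$. The right side is continuous in $t$, which proves the last claim.
\end{proof}

For $z\in C([0,\infty);\HH)$ with $z(0)\ge0$, let $w$ solve the obstacle problem for $-z$ on every $[0,T]$; these solutions are consistent by uniqueness. Define the \emph{reflection} of $z$ by $\Gamma z:=z+w$, and its reflection measure by $\eta:=Lw$. Then $\Gamma0=0$ and
\begin{equation}\label{Gamma}
\Gamma z\ge0,\qquad\int\Gamma z\dd\eta=0,\qquad\|\Gamma z-\Gamma\tilde z\|_t\le2\|z-\tilde z\|_t .
\end{equation}
In particular $w|_{[0,t]}$ is a continuous function of $z|_{[0,t]}$. So if $z$ is an adapted process, then $\Gamma z$ is adapted. So is $\eta$, by \eqref{weakw} and a monotone class argument.

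\section{Estimates for the Linear Equation}

Throughout this section $t\le T$. Constants depend only on $T$ and on the exponents involved.

\subsection{A Heat Kernel Estimate}

Let $P_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$. The kernel of $S_t$ is
\[
G(t,x,y)=\sum_{n\in\mathbb Z}\big[P_t(x-y+2n)-P_t(x+y+2n)\big].
\]
It obeys the usual Gaussian bounds
\begin{equation}\label{gauss}
|\partial_x^l\partial_y^jG(t,x,y)|\le Ct^{-(1+j+l)/2}e^{-(x-y)^2/16t},\qquad j,l\in\{0,1\}.
\end{equation}
Indeed, $|P_t^{(j+l)}(r)|\le Ct^{-(1+j+l)/2}e^{-r^2/8t}$. Each argument $r$ in the sum has $|r|\ge|x-y|$, so $e^{-r^2/8t}\le e^{-(x-y)^2/16t}e^{-r^2/16T}$, and the last factors have a bounded sum.

For $j\in\{0,1\}$ and $\beta\in[0,1]$, define
\[
K_t^{j,\beta}g(x):=\int_0^1\partial_y^jG(t,x,y)\,y^\beta g(y)\dd y .
\]

\begin{prop}\label{smooth}
For $1<q<\infty$, the operator $K_t^{j,\beta}$ maps $L^q(0,1)$ into $\HH$, and
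\[
\|K_t^{j,\beta}g\|\le Ct^{-\theta}\|g\|_{L^q},\qquad\theta=\frac{1+j-\beta}{2}+\frac1{2q}.
\]
\end{prop}

\begin{proof}
The function $F=K_t^{j,\beta}g$ is smooth and vanishes at $0$ and $1$, so it lies in $\HH$. We have
\[
y^\beta t^{(1-\beta)/2}\le y+\sqrt t\le(x+\sqrt t)\big(1+|x-y|/\sqrt t\big).
\]
The function $(1+|r|/\sqrt t)e^{-r^2/16t}$ has norm $Ct^{1/2-1/(2q)}$ in $L^{q/(q-1)}(\R)$. So \eqref{gauss} and H\"older's inequality give
\[
|F(x)|+\sqrt t\,|F'(x)|\le A\,(x+\sqrt t),\qquad A:=Ct^{-\theta}\|g\|_{L^q}.
\]
For $x\ge\sqrt t$ this shows that $|F(x)|\le2Ax$. For $x\le\sqrt t$ it shows that $|F'|\le2A$ on $[0,x]$, and again $|F(x)|\le2Ax$ because $F(0)=0$.
\end{proof}

\subsection{The Mild Solution and its Continuity}

We use two standard facts about the integral of a predictable field against white noise \cite{Walsh}. The first is Burkholder's inequality, $\E|\iint\psi\dd W|^m\le C_m\E(\iint\psi^2)^{m/2}$ for $m\ge2$. The second is the stochastic Fubini theorem \cite[Theorem 2.6]{Walsh}: if $\mu$ is a finite measure and $(\psi_\lambda)$ is a jointly measurable family of predictable fields with $\int\E\iint\psi_\lambda^2\,\mu(\mathrm d\lambda)<\infty$, then the integrals against $\mu$ and $W$ may be interchanged.

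Let $a,b,c$ be predictable fields which are bounded on $\Omega\times[0,T]\times(0,1)$ for each $T$. The mild solution of $LJ=a+\partial_x(xb)+x^\gamma c\,\dot W$ with zero initial data is
\[
J(t,x):=\int_0^t\big[K^{0,0}_{t-s}a(s)-K^{1,1}_{t-s}b(s)\big](x)\dd s+\int_0^t\!\!\int_0^1G(t-s,x,y)\,y^\gamma c(s,y)\,W(\mathrm dy,\mathrm ds).
\]
From now on we fix an exponent $m>8/(2\gamma-1)$.

\begin{prop}\label{linear}
The field $J$ has an adapted version in $C([0,\infty);\HH)$ with the following properties.
\begin{enumerate}
\item If $\kappa$ is a non-decreasing process and $|a(s,x)|,|b(s,x)|,|c(s,x)|\le\kappa(s)$ for $s\le T$, then
\[
\E\|J\|_t^m\le C\int_0^t\E\,\kappa(s)^m\dd s,\qquad t\le T.
\]
\item If $a,b,c$ vanish on $[0,\rho]$ for a stopping time $\rho$, then so does $J$, almost surely.
\item Let $z_0\in\HH$ and $z(t)=S_tz_0+J(t)$. For each test function $\varphi$, almost surely for all $t$,
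\begin{equation}\label{weakz}
\begin{split}
\langle z(t),\varphi(t)\rangle={}&\langle z_0,\varphi(0)\rangle+\int_0^t\Big[\langle z,(\partial_s+\Delta)\varphi\rangle+\langle a,\varphi\rangle-\langle xb,\partial_x\varphi\rangle\Big]\dd s\\
&+\int_0^t\!\!\int_0^1x^\gamma c\,\varphi\dd W .
\end{split}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\kappa$ is bounded. Proposition \ref{smooth} with $(j,\beta,q)=(0,\gamma,2)$ says, by duality in $L^2$, that
\[
\int_0^1\big(x^{-1}G(t,x,y)\,y^\gamma\big)^2\dd y\le Ct^{\gamma-3/2},\qquad0<x\le1 .
\]
Put $\alpha=2/m$, so that $2\alpha<\gamma-1/2$, and take a jointly measurable version of
\[
Y(s,x):=\frac1x\int_0^s\!\!\int_0^1(s-r)^{-\alpha}G(s-r,x,y)\,y^\gamma c(r,y)\,W(\mathrm dy,\mathrm dr).
\]
By Burkholder's inequality, uniformly in $x$,
\begin{equation}\label{Y}
\E|Y(s,x)|^m\le C\Big(\int_0^sr^{\gamma-3/2-2\alpha}\dd r\Big)^{m/2}\E\,\kappa(s)^m\le C\,\E\,\kappa(s)^m .
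\end{equation}
We now factorise as in \cite{DKZ}. The identity $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}\dd s=\pi/\sin\pi\alpha$, the semigroup property and the stochastic Fubini theorem, which applies by \eqref{Y}, show that
\begin{equation}\label{factor}
J(t)=\int_0^t\Big[K^{0,0}_{t-s}a(s)-K^{1,1}_{t-s}b(s)+\frac{\sin\pi\alpha}{\pi}(t-s)^{\alpha-1}K^{0,1}_{t-s}Y(s)\Big]\dd s
\end{equation}
almost surely at each $(t,x)$. We take the right side as our version. It is adapted because the filtration is complete.

Regard the kernels $K_t^{0,0}$, $K_t^{1,1}$ and $t^{\alpha-1}K_t^{0,1}$ as operators from $L^m(0,1)$ to $\HH$. They are norm continuous for $t>0$, since $G$ is smooth there. By Proposition \ref{smooth} with $q=m>8$, each has norm at most $Ct^{-1+3/(2m)}$, and this function lies in $L^{m/(m-1)}(0,T)$. By \eqref{Y}, almost surely $Y$, like $a$ and $b$, lies in $L^m(0,T;L^m(0,1))$. Each term of \eqref{factor} is thus a convolution in time of functions with conjugate exponents. By H\"older's inequality and the continuity of translations in $L^m$, the path $J$ is continuous in $\HH$ and
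\[
\|J\|_t^m\le C\int_0^t\!\!\int_0^1\big(|a|^m+|b|^m+|Y|^m\big)\dd x\dd s .
\]
Taking expectations and using \eqref{Y} proves (1).

For (2), fix $(t,x)$. On $\{t\le\rho\}$ the stochastic integral defining $J(t,x)$ has zero quadratic variation, so $J(t,x)=0$ almost surely on this event. Now use continuity.

For (3), put $\psi=(\partial_s+\Delta)\varphi$. Differentiating $S_{s-r}\varphi(s)$ in $s$ gives
\[
\int_r^tS_{s-r}\psi(s)\dd s=S_{t-r}\varphi(t)-\varphi(r).
\]
This identity may be differentiated once in space, since $|\partial_xS_{s-r}\psi(s)|\le C(s-r)^{-1/2}\sup_x|\psi(s,x)|$ by \eqref{gauss}. Insert the definition of $z$ into $\int_0^t\langle z,\psi\rangle\dd s$ and interchange the integrals. The identity, or its derivative for the term in $b$, then gives \eqref{weakz} for fixed $t$. Both sides of \eqref{weakz} are continuous in $t$.
\end{proof}

\begin{rem}
The proposition fails for $\gamma=1/2$. Take $a=b=0$, $c=1$ and $t>0$. For small $s$ and $\sqrt s\le y\le2\sqrt s$ we have $\partial_xG(s,0,y)=(y/s)P_s(y)+O(1)\ge1/(Cs)$. Hence $\int_0^t\int_0^1y\,(\partial_xG(s,0,y))^2\dd y\dd s=\infty$. By Fatou's lemma, the variance of the Gaussian variable $J(t,x)/x$ tends to infinity as $x\downarrow0$, so this variable cannot converge almost surely. This is consistent with the simulations for $\sigma=\sqrt x$ in \cite{HK}, though we make no claim about the reflected problem at that exponent.
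\end{rem}

\section{Existence and Uniqueness}

What remains is the usual argument for equations with locally Lipschitz coefficients. Let $\mathscr C$ be the set of continuous adapted $\HH^2$-valued processes, and fix an integer $M>\|v_0\|$. For $v\in\mathscr C$, let
\[
\bar v(t):=\frac{M\,v(t)}{M\vee\|v(t)\|}
\]
be its radial retraction onto the ball of radius $M$, which is a $2$-Lipschitz function of $v(t)$. Put
\[
a^i=f_i(x,t,\bar v^i(t)),\qquad b^i=(-1)^ih(\bar v(t))\,\frac{\bar v^i(t,x)}{x},\qquad c^i=\frac{\sigma_i(x,t,\bar v^i(t))}{x^\gamma}.
\]
By \eqref{hyp}, these predictable fields are bounded and are Lipschitz in $\bar v(t)$, uniformly over $x$ and $t\le T$. Let $Z_M^i(v)$ be the process $z$ of Proposition \ref{linear} for these fields, the noise $W^i$ and the initial value $v_0^i$. Define $\Phi_M:\mathscr C\to\mathscr C$ by
\[
\Phi_M(v):=\big(\Gamma Z_M^1(v),\,\Gamma Z_M^2(v)\big).
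\]

\begin{prop}\label{fixed}
The map $\Phi_M$ has a fixed point $v_M$. If $v\in\mathscr C$ and $v=\Phi_M(v)$ on $[0,\rho]$ for a stopping time $\rho$, then $v=v_M$ on $[0,\rho]$ almost surely.
\end{prop}

\begin{proof}
By \eqref{Gamma} and Proposition \ref{linear}(1), $\E\|\Phi_M(v)\|_T^m<\infty$ for every $v\in\mathscr C$. Given $u,v\in\mathscr C$, multiply the differences of their fields by $\mathbf 1_{\{s\le\rho\}}$. By Proposition \ref{linear}(2), this does not change $Z_M^i(u)-Z_M^i(v)$ on $[0,\rho]$. Proposition \ref{linear}(1) with $\kappa(s)=C\|u-v\|_{s\wedge\rho}$, together with \eqref{Gamma}, gives
\begin{equation}\label{lip}
\E\|\Phi_M(u)-\Phi_M(v)\|_{t\wedge\rho}^m\le C_{M,T}\int_0^t\E\|u-v\|_{s\wedge\rho}^m\dd s,\qquad t\le T.
\end{equation}
Take $\rho=\infty$ and iterate from the constant process $v_0$. We obtain
\[
\E\|\Phi_M^{n+1}(v_0)-\Phi_M^n(v_0)\|_T^m\le\frac{(C_{M,T}T)^n}{n!}\,\E\|\Phi_M(v_0)-v_0\|_T^m .
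\]
The $m$th roots of these bounds are summable. So the iterates converge in $L^m(\Omega;C([0,T];\HH^2))$, for every $T$, to some $v_M\in\mathscr C$, which is a fixed point by \eqref{lip}. The second claim follows from \eqref{lip} with $u=v_M$ and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the solution. Let $\tau_M:=\inf\{t:\|v_M(t)\|\ge M\}$, a positive stopping time, and let $\eta_M^i$ be the reflection measure of $Z_M^i(v_M)$. On $[0,\tau_M]$ the retraction leaves $v_M$ unchanged. Adding \eqref{weakw} and \eqref{weakz} therefore shows that $(v_M,\eta_M)$ satisfies \eqref{weak} on $[0,\tau_M]$.

Let $N>M$. By Proposition \ref{linear}(2) and \eqref{Gamma}, $\Phi_N(v_M)=\Phi_M(v_M)=v_M$ on $[0,\tau_M]$. So $v_N=v_M$ on this interval by Proposition \ref{fixed}. It follows that $\tau_N\ge\tau_M$, strictly if $\tau_M<\infty$, and by \eqref{weak} that $\eta_N=\eta_M$ up to time $\tau_M$.

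Set $\tau:=\sup_M\tau_M$. Define $(v,\eta):=(v_M,\eta_M)$ on $[0,\tau_M]$, and put $v^i=\infty$ and $\eta^i=0$ from time $\tau$ onwards. Conditions (i) and (ii) of Definition \ref{solution} follow from \eqref{Gamma} and the remarks after it, and (iii) holds with the times $\tau_M$. On $\{\tau<\infty\}$ we have $\|v(\tau_M)\|=M$ for every $M$, so $\|v\|_t\to\infty$ as $t\uparrow\tau$.

Now let $(\tilde v,\tilde\eta,\tilde\tau)$ be any local solution, with localising times $\rho_n$. Fix $n$ and $M$, and put
\[
\rho:=\rho_n\wedge\inf\{t:\|\tilde v(t\wedge\rho_n)\|\ge M\},\qquad u:=\tilde v(\cdot\wedge\rho)\in\mathscr C,\qquad z^i:=Z_M^i(u).
\]
Since $\bar u=u$, the drift, transport and noise terms in \eqref{weak} for $\tilde v^i$ coincide on $[0,\rho]$ with those in \eqref{weakz} for $z^i$. Subtract the two identities, for $\varphi$ in a countable dense subset of $C_c^\infty((0,\infty)\times(0,1))$. We find that, almost surely,
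\[
L(u^i-z^i)=\tilde\eta^i\quad\text{on }(0,\rho)\times(0,1).
\]
Also $u^i\ge0$, $u^i(0)=z^i(0)$, and $\tilde\eta^i$ vanishes where $\tilde v^i>0$. So $u^i-z^i$ solves the obstacle problem for $-z^i$ on each $[0,\rho\wedge T]$. By uniqueness in Theorem \ref{obstacle}, $u=\Phi_M(u)$ on $[0,\rho]$. Proposition \ref{fixed} then gives $\tilde v=v_M$ on $[0,\rho]$.

If $\rho<\rho_n$, then $\|v_M(\rho)\|=M$. In all cases, therefore, $\rho\ge\rho_n\wedge\tau_M$. Letting $n,M\to\infty$, we obtain $\tilde v=v$ on $[0,\tilde\tau\wedge\tau)$. On $\{\tau<\tilde\tau\}$ the path $\tilde v$ is bounded on $[0,\tau]$, whereas $v$ is unbounded on $[0,\tau)$, so this event is null. Finally, $\tilde\eta=\eta$ before $\tilde\tau$ by Remark \ref{frame}. Every local solution is thus a restriction of $(v,\eta,\tau)$, which is therefore the unique maximal solution.
\end{proof}

\end{document}
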